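\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\CF}{\mathcal F}
\newcommand{\Vir}{\mathrm{Vir}}

\title{$SU(2)_0$, $OSp(2|2)_{-2}$ and general WZNW models:\\
Many current algebras, one local chiral algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the hidden $OSp(2|2)_{-2}$ symmetry of $SU(2)_0$, which Kogan and Nichols found in a non-local form, can be made local. Both current algebras live on the three bosons of the $SU(2)_0$ free field representation and have the same Sugawara tensor. Together they generate the vertex superalgebra of the self-dual lattice of signature $(2,1)$. We prove that the conformal dimensions are unbounded below in every local realisation in which the $SU(2)$ subalgebra of $OSp(2|2)_{-2}$ is integrable. We also show that the level zero model of every simple group has a local hidden $OSp(2|2)_{-2}$ symmetry. Finally, any family of current algebras of simple Lie algebras at non-critical levels can share one stress tensor if and only if their central charges agree, and the same holds for a large class of superalgebras.
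\end{abstract}

\section{Introduction}

Current algebras provide many of the exactly solvable conformal field theories in two dimensions. Outside the integrable representations, or on a supergroup, they typically lead to logarithmic conformal field theories \cite{RS,Gurarie}.

Two much studied examples with $c=0$ are $SU(2)_0$ \cite{CKLT} and $OSp(2|2)_{-2}$ \cite{MS,Ludwig,BCKT}. They appear side by side in the theory of disordered Dirac fermions \cite{BL}. Kogan and Nichols \cite{KN} found a closer link between them. They built $OSp(2|2)_{-2}$ currents out of the free fields of $SU(2)_0$ and showed that the two Sugawara tensors are equal. This is what is meant by a hidden symmetry, both there and here. Their two sets of currents are not mutually local, and they left the algebra generated by both undetermined.

The other theme of \cite{KN}, the relation to $c=-2$, has since been developed considerably. Extended chiral algebras of $SU(2)_0$ were found in \cite{Nichols}. Tensor functors from $\widehat{sl}_2$ modules to Virasoro modules were constructed in \cite{MY} and compared with Hamiltonian reduction in \cite{Xu}. Free field descriptions of $OSp(2|2)$ were developed in \cite{SS,QS,LeClair}. There is also a large literature on conformal embeddings, where the Sugawara tensor of a superalgebra equals that of one of its subalgebras (see \cite{AMPP}). That setting does not cover the present case, since neither algebra contains the other. To our knowledge the hidden symmetry has remained non-local, and has been known only for this one pair of models.

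We shall prove four results.
\begin{enumerate}
\item The hidden symmetry can be made local without adding any bosons. The combined algebra is then a rank three lattice vertex superalgebra (section \ref{sec:osp}).
\item Locality forces operators of arbitrarily negative dimension. We assume only the null vector that makes the $SU(2)$ subalgebra of $OSp(2|2)_{-2}$ integrable (section \ref{sec:neg}).
\item For simple Lie algebras and a large class of superalgebras, equality of central charges is the only condition needed for current algebras to share a stress tensor (section \ref{sec:family}).
\item Every level zero model $G_0$ has a local hidden $OSp(2|2)_{-2}$ symmetry on its own free fields. If $G\neq SU(2)$, every non-critical level of $OSp(2|2)$ occurs (section \ref{sec:own}).
\end{enumerate}

Several ingredients are known. The $OSp(2|2)$ currents that we use are a special case of the free fermion resolution of \cite{SS,QS}. The new point is that they fit into the bosonised $SU(2)_0$ model with the same stress tensor. Section \ref{sec:neg} uses Zhu's method of zero modes \cite{Zhu}. The Virasoro factor of section \ref{sec:vir} is due, for $sl_2$, to Semikhatov and Adamovi\'c \cite{Sem,Ad}. Isolating one simple root is the idea behind semi-infinite parabolic induction \cite{Frenkel}, and replacing one boson by an arbitrary stress tensor goes back to Romans' realisation of $W_3$ \cite{Romans}.

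\section{Free field description of $SU(2)_0$}

We call fields \emph{mutually local} if they belong to one non-zero vertex superalgebra \cite{Kac}. Their operator product expansions (OPEs) then contain only integer powers of $z-w$ and no logarithms. Products of fields at the same point are normal ordered.

Let $\h$ be a complex vector space with a non-degenerate symmetric form. Let $L\subset\h$ be the integer span of linearly independent vectors with integer scalar products. We introduce free bosons
\[
\lambda(z)\mu(w)\sim(\lambda,\mu)\ln(z-w),\qquad \lambda,\mu\in\h .
\]
Their derivatives and the exponentials $e^\lambda$, $\lambda\in L$, generate a vertex superalgebra $V(\h,L)$. The exponentials carry the usual cocycles and have parity $(\lambda,\lambda)$ mod $2$. Each $Q\in\h$ defines a stress tensor
\begin{equation}\label{TQ}
T_Q=\half\sum_i\p a^i\p a_i-\p^2Q,\qquad c=\dim\h-12(Q,Q),
\end{equation}
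where $a^i,a_i$ are dual bases. The field $e^\lambda$ has dimension $\half(\lambda,\lambda)+(Q,\lambda)$.

For $SU(2)_0$ we take the self-dual lattice $\Lambda$ with orthogonal basis $\phi_1,\phi_2,\psi$ of norms $1,1,-1$, and write $V_\Lambda=V(\C\otimes\Lambda,\Lambda)$. This algebra is generated by the odd fields $e^{\pm\psi}$ and
\[
\eta_a=e^{\phi_a},\qquad \xi_a=e^{-\phi_a},\qquad
\eta_a(z)\xi_b(w)\sim\frac{\delta_{ab}}{z-w}\qquad(a,b=1,2).
\]
We put
\[
n_a=\no{\eta_a\xi_a}=\p\phi_a,\quad p=\p\psi,\quad
\theta=\phi_1+\phi_2+\psi,\quad \sigma=\p\theta=n_1+n_2+p .
\]
The stress tensor is $T=T_{\theta/2}$, that is
\begin{equation}\label{T}
T=\half(n_1^2+n_2^2-p^2)-\half\p\sigma
 =-\eta_1\p\xi_1-\eta_2\p\xi_2-\half p^2-\half\p p .
\end{equation}
In our conventions $\eta_a$ has dimension $1$ and $\xi_a$ has dimension $0$. This is the splitting $c=-2-2+4$ noted in \cite{KN}.

The bosonic ghosts are \cite{FMS}
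\begin{equation}\label{FMS}
\beta=e^{-\psi}\p\xi_1,\qquad\gamma=\eta_1e^{\psi}.
\end{equation}
They satisfy (see the Appendix)
\begin{equation}\label{bg}
\beta(z)\gamma(w)\sim\frac{-1}{z-w},\qquad \no{\beta\gamma}=p,\qquad
-\beta\p\gamma=-\eta_1\p\xi_1-\half p^2-\half\p p .
\end{equation}
The Wakimoto currents \cite{Wakimoto} at level zero are
\begin{equation}\label{su2}
J^+=\beta,\qquad J^3=\beta\gamma+n_2=p+n_2,\qquad J^-=-\beta\gamma^2-2n_2\gamma .
\end{equation}
Their Sugawara tensor is $-\beta\p\gamma+\half n_2^2-\half\p n_2$ \cite{Frenkel}. By (\ref{bg}) this equals $T$.

In \cite{KN} the $OSp(2|2)$ currents are obtained by writing $\beta=\p u$ and exponentiating $u$. Since $\gamma(z)u(w)\sim-\ln(z-w)$, the OPE of $J^3$ with a current containing $e^{\pm iu}$ has a logarithm. We shall avoid the field $u$ altogether.

\section{Emergence of local $OSp(2|2)_{-2}$ currents}\label{sec:osp}

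The stress tensor (\ref{T}) is symmetric under the exchange of the two $c=-2$ systems \cite{KN}. This exchange is part of a continuous symmetry. The vector fields on the odd plane with coordinates $\xi_1,\xi_2$ form the superalgebra $osp(2|2)\cong sl(2|1)$, and the $c=4$ boson allows them to be promoted to currents. Define
\begin{equation}\label{BS}
\begin{gathered}
B_{ab}=\no{\eta_a\xi_b}-\delta_{ab}\,\sigma,\\
S_1=\p\xi_1-(n_2+p)\xi_1,\qquad S_2=\p\xi_2-(n_1+p)\xi_2 .
\end{gathered}
\end{equation}

\begin{result}\label{r1}
The fields $B_{ab},\eta_a,S_a$ obey the $OSp(2|2)_{-2}$ current algebra. They are local with respect to the $SU(2)_0$ currents \textup{(\ref{su2})}, and both Sugawara tensors equal $T$. The two sets of currents together generate $V_\Lambda$.
\end{result}

Locality holds because all the fields lie in $V_\Lambda$. In the Appendix we derive
\begin{equation}\label{ope}
\begin{aligned}
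B_{ab}(z)B_{cd}(w)&\sim\frac{\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd}}{(z-w)^2}
 +\frac{\delta_{bc}B_{ad}-\delta_{ad}B_{cb}}{z-w},\\
B_{ab}(z)\eta_c(w)&\sim\frac{\delta_{bc}\eta_a-\delta_{ab}\eta_c}{z-w},\qquad
B_{ab}(z)S_c(w)\sim\frac{\delta_{ab}S_c-\delta_{ac}S_b}{z-w},\\
\eta_a(z)S_b(w)&\sim\frac{\delta_{ab}}{(z-w)^2}+\frac{B_{ab}}{z-w},\qquad
\eta_a(z)\eta_b(w)\sim0\sim S_a(z)S_b(w).
\end{aligned}
\end{equation}
This is $sl(2|1)$ at level one with respect to the supertrace. The fields $B_{ab}$, $\eta_a$ and $S_a$ correspond to the matrices $e_{ab}+\delta_{ab}e_{33}$, $e_{a3}$ and $e_{3a}$. In the basis of \cite{MS,KN},
\begin{equation}\label{dict}
\begin{gathered}
H=B_{11}-B_{22},\quad J=-B_{11}-B_{22},\quad K=2B_{12},\quad \hat K=-2B_{21},\\
G_+=\sqrt2\,\eta_1,\quad \hat G_+=-\sqrt2\,\eta_2,\quad
G_-=\sqrt2\,S_2,\quad \hat G_-=\sqrt2\,S_1,
\end{gathered}
\end{equation}
it is $OSp(2|2)$ at $k=-2$. Its Sugawara tensor is
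\begin{equation}\label{sug}
\tfrac14\Big(B_{12}B_{21}+B_{21}B_{12}+\half H^2-\half J^2
+\sum_a(S_a\eta_a-\eta_aS_a)\Big),
\end{equation}
and the Appendix shows that this equals $T$. The two algebras have the current $J^3=\half(J-H)$ in common. Up to signs, the exchange of the two $c=-2$ systems is the Weyl reflection of the $SU(2)_1$ generated by $K,\hat K,H$.

\subsection{The combined algebra}

It remains to prove the last part of Result \ref{r1}. Let $W\subset V_\Lambda$ be the subalgebra generated by both sets of currents. It contains $\eta_1$, $\eta_2$ and $\beta$. The mixed OPEs
\[
\eta_1(z)J^+(w)\sim-\frac{e^{-\psi}(w)}{(z-w)^2},\qquad
\eta_2(z)J^-(w)\sim\frac{2\gamma\eta_2(w)}{z-w}
\]
show that it contains $e^{-\psi}$ and $\gamma\eta_2$. The current $n_1+p$ has a regular OPE with $\gamma$, so
\[
S_2(z)\,(\gamma\eta_2)(w)\sim-\frac{\gamma(w)}{(z-w)^2}-\frac{\no{(n_1+p)\gamma}(w)}{z-w}.
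\]
Hence $W$ contains $\gamma$, and therefore $p=\no{\beta\gamma}$. Finally
\[
p(z)S_a(w)\sim\frac{\xi_a(w)}{(z-w)^2},\qquad
\xi_1(z)\gamma(w)\sim\frac{e^{\psi}(w)}{z-w}.
\]
Thus $W$ contains all of $\eta_a,\xi_a,e^{\pm\psi}$, and $W=V_\Lambda$. \qed

\subsection{Extra $OSp(2|2)_1$ structure}

There is a third current algebra in $V_\Lambda$ with the same stress tensor. The bilinears in a complex fermion and a pair of symplectic bosons, all of dimension $\half$, generate $OSp(2|2)_1$, and its Sugawara tensor is the free one \cite{GOW,MS}. Put
\[
v_a=\phi_a+\psi,\qquad f=\half v_1-v_2,\qquad g=\half v_1+v_2 .
\]
The vectors $\theta,f,g$ are orthogonal with norms $1,1,-1$, and the background charge lies along $\theta$. So $T$ is the free stress tensor of the fermions $e^{\pm f}$ and of the bosonised symplectic bosons $e^{\theta+g}$ and $\p\theta\,e^{-\theta-g}$ \cite{FMS}. Their non-zero bilinears have momenta
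\[
0,\qquad\pm(\theta+v_1),\qquad\pm(\theta+2v_2),\qquad\pm(2\theta+v_1+2v_2).
\]
These all lie in $\Lambda$, so the $OSp(2|2)_1$ currents are fields of $V_\Lambda$.

\section{Negative dimension operators}\label{sec:neg}

The field $e^{q\psi}$ has dimension $-\half q(q+1)$, so $L_0$ is unbounded below on $V_\Lambda$. We now show that no other choice of fields avoids this.

The $SU(2)_1$ subalgebra of $OSp(2|2)_{-2}$ is integrable when
\begin{equation}\label{KK}
\no{KK}=0 .
\end{equation}
This holds in the irreducible vacuum representation, in the realisation of \cite{KN}, and in (\ref{dict}).

\begin{result}\label{r2}
Let $\g$ be a simple Lie algebra. Suppose that a non-zero vertex superalgebra contains level zero currents of $\g$ and $OSp(2|2)_{-2}$ currents obeying \textup{(\ref{KK})}, and that the two Sugawara tensors are equal. Then $L_0$ is unbounded below on the subalgebra generated by the currents.
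\end{result}

No free fields are assumed, and the eigenspaces of $L_0$ may be infinite dimensional.

The currents are primary of dimension one for the common Sugawara tensor. The subalgebra they generate is therefore graded by integer eigenvalues of $L_0$, and it has a countable basis. Suppose that these eigenvalues are bounded below. After dividing by a maximal ideal we obtain a simple vertex superalgebra
\[
V=\bigoplus_{n\ge-d}V_n,\qquad V_{-d}\neq0,\qquad d\ge0,
\]
which satisfies the same hypotheses. The $OSp(2|2)$ currents remain linearly independent in $V$ because their level is not zero. In particular $T\ne0$. We derive a contradiction in four steps.

\subsection{Zero modes}\label{sec:zero}

In this subsection the symbols for the currents denote their zero modes, which span $\s=osp(2|2)$. Let $C$ be the Casimir element given by the bracket in (\ref{sug}). We say that an $\s$-module has \emph{type $n$} if $K^2=0$ and $C=4n$ on it. By (\ref{sug}) and (\ref{KK}), this holds for states of dimension $n$ that are killed by all positive modes. Put
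\[
\Sigma_n=\pm\sqrt{1-8n}+\Z .
\]

\emph{On a module of type $n$, the operator $J$ is locally finite with eigenvalues in $\Sigma_n$, and $U(\s)$ acts through a finite dimensional algebra.}

To see this, recall that an $sl_2$-module with $K^2=0$ is a direct sum of singlets and doublets \cite{FZ}. In a non-zero module the common kernel of $\eta_1$ and $\eta_2$ is non-zero, since these anticommute and square to zero. It is stable under the even generators. So it contains a vector $v\ne0$ with $Kv=0$ and $Hv=mv$, where $m=0$ or $1$. On such vectors (\ref{ope}) gives
\[
4n=C=\half\big[(m+1)^2-(J-1)^2\big],
\]
so we may choose $v$ to be an eigenvector of $J$.

If $m=0$, the eigenvalue is $1\pm\sqrt{1-8n}$. If $m=1$, then $S_2v$ has $H=2$ and must vanish. Then $0=\eta_2S_2v=-\half(H+J)v$, which gives $J=-1$ and $n=0$. Thus every non-zero module of type $n$ has an eigenvector of $J$ with eigenvalue in $\Sigma_n$.

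The generators of $\s$ have integer $J$ charge. So the generalised eigenspaces with eigenvalues in $\Sigma_n$ add up to a submodule. The quotient has type $n$ and has no such eigenvector, so it vanishes. This proves the first claim.

Now apply the first claim to the image $R$ of $U(\s)$, acting on itself by left multiplication. We find that $J$ satisfies a polynomial equation in $R$. The image of $U(sl_2)$ is finite dimensional, and so $R$ is finite dimensional by the Poincar\'e--Birkhoff--Witt theorem.

\subsection{The $U(1)$ charges}

Let $V^{(n)}$ be the $OSp(2|2)_{-2}$ submodule generated by all states of dimension at most $n$. The quotient $V^{(n)}/V^{(n-1)}$ is generated by the image $P_n$ of $V_n$. Positive modes kill $P_n$, so it has type $n$. Since $V^{(-d-1)}=0$, it follows that $J_0$ is locally finite on $V$, with eigenvalues in $\bigcup_n\Sigma_n$.

These eigenvalues are closed under addition. Indeed $J_0$ is a derivation, and $a(z)b\neq0$ for non-zero homogeneous $a,b\in V$. The latter holds because, by locality, the states killed by $a(z)$ form an ideal, and this ideal does not contain the vacuum.

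Suppose that $P_n\ne0$ for some $n\geq1$. Then $J_0$ has an eigenvalue with imaginary part $\pm\sqrt{8n-1}$. Twice this eigenvalue lies in some $\Sigma_{n'}$, which requires
\[
4(8n-1)=8n'-1 .
\]
The left side is even and the right side is odd. Therefore $V=V^{(0)}$, and $V$ is spanned by the states
\begin{equation}\label{span}
X^1_{-m_1}\cdots X^l_{-m_l}\,a,\qquad X^i\in\s,\quad m_i\ge1,\quad h_a\le0,
\end{equation}
where $h_a$ is the dimension of $a$.

\subsection{States of lowest dimension}

Let $M=V_{-d}$, a module of type $-d$. Let $u_1,\dots,u_r$ be a basis, homogeneous in parity, of the finite dimensional image $R$ of $U(\s)$ in $\mathrm{End}\,M$. We claim that
\begin{equation}\label{bound}
\dim M\le r .
\end{equation}

Write $v(z)=\sum v_{(j)}z^{-j-1}$, and let $o(v)=v_{(h_v-1)}$ be the zero mode of $v$ acting on $M$. Any mode that lowers the dimension kills $M$. The Borcherds identity therefore gives the relations \cite{Zhu}
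\begin{align}
o(X_{-m}v)&=\pm\,o(v)X_0\qquad(X\in\s,\ m\ge1),\label{z1}\\
o(a)o(b)&=\sum_{j\ge0}\binom{h_a}{j}o(a_{(j-1)}b),\label{z2}\\
[o(a),o(b)\}&=\sum_{j\ge0}\binom{h_a-1}{j}o(a_{(j)}b).\label{z3}
\end{align}
They hold for all integer dimensions, and the sums are finite.

Let $\CF_i$ be the span of the $o(a)$ with $h_a\le-i$. The state $a_{(j)}b$ has dimension $h_a+h_b-j-1$. So (\ref{z2}) gives $\CF_i\CF_{i'}\subset\CF_{i+i'}$, while $\CF_{d+1}=0$. Hence $\CF_0$ is an algebra with unit and $\CF_1$ is a nilpotent ideal in it. By (\ref{z3}) the quotient $\CF_0/\CF_1$ is supercommutative. By (\ref{span}) and (\ref{z1}), every $o(v)$ lies in $\sum_i\CF_0u_i$.

For a non-zero homogeneous $x\in M$, the states $v_{(j)}x$ span a submodule of $V$ \cite[\S4.5]{LL}. By simplicity this is all of $V$. Taking its part of dimension $-d$ we get
\begin{equation}\label{cyc}
M=\sum_{i=1}^r\CF_0\,u_ix .
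\end{equation}
So $M$ is a finitely generated $\CF_0$-module, and it has an irreducible graded quotient $\pi:M\to M'$.

The nilpotent ideal $\CF_1$ kills $M'$. So does every odd $y\in\CF_0/\CF_1$, because $yM'$ is a submodule and $y^2=0$. Thus $M'$ is an irreducible module over a commutative algebra of countable dimension. It is then a field of countable dimension over $\C$, so $M'=\C$.

If $x$ is homogeneous and $\pi(u_ix)=0$ for all $i$, then $x=0$, since otherwise (\ref{cyc}) would give $\pi=0$. The map $x\mapsto(\pi(u_ix))_i$ therefore embeds $M$ in $\C^r$. This proves (\ref{bound}).

\subsection{The level zero currents}

We now use the second Sugawara construction. The zero modes of the $\g$ currents act on the finite dimensional space $M$, where $L_0$ is a positive multiple of their Casimir. The Casimir is non-negative and vanishes only on singlets. Since $L_0=-d\le0$ on $M$, we conclude that $d=0$ and that $V_0$ consists of singlets.

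All non-negative modes of the $\g$ currents now kill $V_0$, and so does the Sugawara mode $L_{-1}$. For $X\in\s$ and $a\in V_0$ this gives $X_0a=[X_1,L_{-1}]a=0$. Hence $R=\C$, and by (\ref{bound}) the space $V_0$ is spanned by the vacuum.

By (\ref{span}), $V_1$ then consists of the $OSp(2|2)$ currents alone. The $\g$ currents are non-zero because $T\neq0$, so they form a simple subalgebra of the even part $sl_2\oplus\C$ of $\s$. The only such subalgebra is $sl_2$, which has level one and not zero. This contradiction proves Result \ref{r2}. \qed

\section{Hidden symmetries of general WZNW models}

In this section $\g$ is either a simple Lie algebra, or a basic classical Lie superalgebra with non-degenerate Killing form other than $osp(1|2)$. We call these algebras \emph{allowed}. Each has a system of simple roots containing an even root $\alpha$, and $(\alpha,\alpha)\neq0$. Levels are non-critical, meaning that $\kappa=k+h^\vee\ne0$, and the central charge is $k\,\mathrm{sdim}\,\g/\kappa$.

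Let $m(\g)$ and $N(\g)$ be the numbers of odd and even positive roots, and put
\[
D(\g)=m(\g)+2N(\g)+\mathrm{rank}\,\g .
\]

\subsection{The Wakimoto representation}

We use the following standard facts. See \cite{Frenkel} for Lie algebras, \cite{Rasmussen} for superalgebras, and \cite{super} for a recent uniform treatment. The fields are a ghost pair $\beta_\mu,\gamma_\mu$ of dimensions $1,0$ for each positive root $\mu$, with the parity of $\mu$, and Cartan bosons $b_\lambda$ with $(b_\lambda,b_{\lambda'})=\kappa(\lambda,\lambda')$.
\begin{itemize}
\item[(W1)] The level $k$ currents are polynomials in the ghosts, the $\p b_\lambda$ and their derivatives, with coefficients polynomial in $\kappa$.
\item[(W2)] Their Sugawara tensor is the ghost stress tensor plus (\ref{TQ}) with $Q=b_\rho/\kappa$, where $\rho$ is the Weyl vector.
\item[(W3)] The currents are killed by the screening charge $\oint E\,e^{-b_\alpha/\kappa}$, whose integrand has dimension one. Here
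\[
E=\beta_\alpha+\sum_{\mathrm{ht}\,\mu\ge2}P_\mu(\gamma)\beta_\mu .
\]
The polynomial $P_\mu$ is independent of $\kappa$. If each $\gamma$ is given the height of its root as its degree, $P_\mu$ is homogeneous of degree $\mathrm{ht}\,\mu-1$.
\end{itemize}

We bosonise an odd pair as $\beta_\mu=e^{\phi_\mu}$. For an even pair we use the second form given in the Appendix,
\begin{equation}\label{FMS2}
\beta_\mu=e^{\nu_\mu},\qquad\nu_\mu=\phi_\mu-\psi_\mu,\qquad(\nu_\mu,\nu_\mu)=0,
\end{equation}
in which $\gamma_\mu$ has momentum $-\nu_\mu$. This gives $D(\g)$ bosons in all, with a stress tensor of the form (\ref{TQ}). By the \emph{free fields of $\g_k$} we mean the algebra $V(\h,L)$ of these bosons, with $L$ spanned by all the $\phi_\mu$ and $\psi_\mu$.

\subsection{Separating a Virasoro factor}\label{sec:vir}

Let $\Vir(c)$ be the universal Virasoro vertex algebra of central charge $c$, with generator $t$. It maps to any vertex superalgebra with a stress tensor of that central charge. We shall show that one boson enters the currents only through its stress tensor.

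\emph{There is a free field algebra $A$ of $D(\g)-1$ bosons, with stress tensor $T_A$, such that $A\otimes\Vir(c-c_A)$ contains $\g_k$ currents with Sugawara tensor $T_A+t$.}

We first reduce $E$ to $\beta_\alpha$. Call a field $\sum R_\mu(\gamma)\beta_\mu$ \emph{triangular} if each $R_\mu$ involves only variables of height less than that of $\mu$. Such a field is primary of dimension one, since $\p R_\mu/\p\gamma_\mu=0$. Two triangular fields have no double contraction, so the zero mode of one acts on the other by the bracket of vector fields.

Suppose that $P_\mu=0$ for $2\le\mathrm{ht}\,\mu<n$. For $\mu$ of height $n$, let $F_\mu$ be the multiple of $\gamma_\alpha$ with $\p F_\mu/\p\gamma_\alpha=P_\mu$. Then $Y=\sum_{\mathrm{ht}\,\mu=n}F_\mu\beta_\mu$ is even and triangular. Its zero mode squares to zero on the ghosts, so $e^{\pm Y_0}$ are automorphisms, and they fix the stress tensor. Modulo terms whose $\beta$ has height greater than $n$,
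\[
Y_0E=\pm\sum_{\mathrm{ht}\,\mu=n}P_\mu\beta_\mu,\qquad Y_0^jE=0\quad(j\ge2).
\]
So one of $e^{\pm Y_0}$ removes the terms of height $n$ from $E$. By induction on $n$ we may assume that $E=\beta_\alpha$. The automorphisms do not depend on $\kappa$, so (W1) and (W2) are unaffected.

After bosonisation the screening current is a pure exponential $e^{\omega}$, with
\[
\omega=\nu_\alpha-b_\alpha/\kappa,\qquad(\omega,\omega)=(\alpha,\alpha)/\kappa\ne0 .
\]
The exponents that occur in the currents lie in the lattice $L_\g$ spanned by the $\phi_\mu$ for odd $\mu$ and the $\nu_\mu$ for even $\mu$. This lattice is orthogonal to $\omega$. The currents therefore lie in
\[
A\otimes\pi_\omega,\qquad A=V(\omega^\perp,L_\g),
\]
where $\pi_\omega$ is the vacuum Fock space of the boson $\omega$. The stress tensor splits as $T_A+t$. Here $t\in\pi_\omega$ is the one-boson stress tensor that gives $e^\omega$ dimension one.

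The screening charge acts only on $\pi_\omega$. For generic $\kappa$ its kernel there is the subalgebra generated by $t$ \cite[\S15.4]{FBZ}. So for generic $\kappa$ the $\pi_\omega$ components of the currents are combinations of the states
\begin{equation}\label{pbw}
t_{-n_1}\cdots t_{-n_l}|0\rangle,\qquad n_1\ge\dots\ge n_l\ge2 .
\end{equation}

These states are linearly independent for \emph{every} $\kappa\ne0$. Indeed their terms of highest degree in the oscillators are distinct monomials in the derivatives of $(\p\omega)^2$, and those derivatives are algebraically independent. Hence $t$ always generates the universal Virasoro algebra.

Finally, $\omega^\perp$ is spanned by $\nu_\alpha$, $\phi_\alpha+b_\alpha/(\alpha,\alpha)$, the $b_\lambda$ with $\lambda\perp\alpha$, and the bosons of the other ghosts. Expand the currents in the oscillators of such a basis and of $\omega$. Their finitely many $\pi_\omega$ components, like the states (\ref{pbw}), depend continuously on $\kappa\neq0$. A component lies in the span of the independent states (\ref{pbw}) when certain minors vanish, and this condition passes from generic $\kappa$ to all $\kappa\neq0$. The currents therefore always lie in $A\otimes\Vir(c-c_A)$. \qed

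\subsection{Any number of current algebras}\label{sec:family}

\begin{result}\label{r3}
Let $(\g_i,k_i)$ be any family of allowed algebras at non-critical levels. Their currents can be realised as mutually local fields with one common non-zero Sugawara tensor if and only if their central charges are all equal.
\end{result}

The condition is clearly necessary. Suppose that all the central charges equal $c$. Let $A_i$ be the algebra of section \ref{sec:vir} for $(\g_i,k_i)$, with stress tensor $T_i$ and central charge $c_i$. For a finite set $I$ of indices put
\[
U_I=\Big(\bigotimes_{i\in I}A_i\Big)\otimes\Vir\Big(c-\sum_{i\in I}c_i\Big),\qquad
T_I=\sum_{i\in I}T_i+t_I .
\]
For $I\subset I'$ there is a homomorphism $U_I\to U_{I'}$ which is the identity on each $A_i$ and sends
\[
t_I\mapsto\sum_{i\in I'\setminus I}T_i+t_{I'} .
\]
It exists because the two sides have the same central charge and both commute with the $A_i$ for $i\in I$. It sends $T_I$ to $T_{I'}$.

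Now $U_{\{i\}}$ contains the $i$th current algebra with Sugawara tensor $T_{\{i\}}$. So $U_I$ contains all those with $i\in I$, each with Sugawara tensor $T_I\neq0$. In effect each algebra uses the free fields of the others to build its Virasoro factor. This settles finite families. The maps are compatible with composition, so for an infinite family we take the direct limit of the $U_I$. \qed

For example, one vertex superalgebra with $c=0$ contains $G_0$ for every simple group $G$ and $OSp(2|2)_k$ for every non-critical $k$, all with the same Sugawara tensor.

\subsection{Hidden symmetry without extra fields}\label{sec:own}

The last construction enlarges the space of fields. When one algebra is small compared with the other, this is unnecessary.

\begin{result}\label{r4}
Let $\g$ be a simple Lie algebra and $\g'$ an allowed algebra, at non-critical levels $k,k'$ with equal central charges. Suppose that
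\[
m(\g')+N(\g')\le N(\g),\qquad D(\g')\le\dim\g .
\]
Then the free fields of $\g_k$ contain $\g'_{k'}$ currents with the same Sugawara tensor as $\g_k$.
\end{result}

Let $V(\h,L)$ be the free fields of $\g_k$, with stress tensor $T_Q$. Here $\dim\h=D(\g)=\dim\g$.

Apply section \ref{sec:vir} to $\g'$. Represent its Virasoro factor by $\dim\g-D(\g')+1\ge1$ free bosons with a suitable background charge. This realises $\g'_{k'}$ in an algebra $V(\h',L_{\g'})$ with Sugawara tensor $T_{Q'}$ and $\dim\h'=\dim\h$. The central charges agree, so (\ref{TQ}) gives $(Q',Q')=(Q,Q)$.

The lattice $L_{\g'}$ has an orthogonal basis of $m(\g')$ vectors $\phi'_i$ and $N(\g')$ vectors $\nu'_j$. Their exponentials have dimension one, so
\[
(\phi'_i,\phi'_i)=1,\quad(Q',\phi'_i)=\half,\qquad(\nu'_j,\nu'_j)=0,\quad(Q',\nu'_j)=1 .
\]
Assign a different positive root $\mu$ of $\g$ to each of these vectors. Send each $\phi'_i$ to the corresponding $\phi_\mu$, each $\nu'_j$ to the corresponding $\nu_\mu$, and $Q'$ to $Q$. This preserves all scalar products.

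On both sides the listed vectors are linearly independent. Indeed a null vector from the list is orthogonal to all the listed lattice vectors, but not to the background charge. By Witt's theorem the map extends to an isometry $\h'\to\h$. It takes $L_{\g'}$ into $L$, so it induces an embedding $V(\h',L_{\g'})\to V(\h,L)$ that sends $T_{Q'}$ to $T_Q$. \qed

For $osp(2|2)$ we have $m=2$, $N=1$ and $D=6$, and $c=0$ at every non-critical level. Every simple Lie algebra other than $sl_2$ has $N\geq3$ and dimension at least $8$. So for $G\ne SU(2)$ the model $G_0$ has a local hidden $OSp(2|2)_k$ for every non-critical $k$. Together with Result \ref{r1}, this shows that \emph{the level zero model of every simple group has a local hidden $OSp(2|2)_{-2}$ symmetry, realised on its own $\dim G$ bosons}.

\section{Conclusion}

We have realised $SU(2)_0$ and $OSp(2|2)_{-2}$ as mutually local current algebras with one stress tensor, and identified the algebra that they generate. The logarithms in the mixed OPEs of \cite{KN} belong to that particular realisation. Given the null vector (\ref{KK}), removing them necessarily brings in operators of arbitrarily negative dimension. We have also seen that the phenomenon extends to every level zero model, and that among the allowed algebras the central charge is the only obstruction to sharing a stress tensor.

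These are statements about chiral algebras. They do not say that screened $SU(2)_0$ correlators obey $OSp(2|2)$ Ward identities. In fact the screening charge $\oint\beta\xi_2$ cannot commute with all the currents (\ref{dict}), since by Result \ref{r1} it would then vanish on $V_\Lambda$. Result \ref{r3} likewise shows that a common stress tensor, taken alone, says no more about two WZNW models than that their central charges agree.

Some questions remain. We do not know whether Result \ref{r2} holds without (\ref{KK}), a relation that we do not claim for the realisations of Results \ref{r3} and \ref{r4}. The proofs of those two results use only (W1)--(W3), so they apply to any further superalgebra for which these hold for an even simple root. They do not cover $osp(1|2)$, which has no such root.

\appendix
\section{Operator Product Expansions}

We write $\epsilon=z-w$, and fields without an argument are at $w$. We use the bosonisation identities
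\[
\no{\p\eta_a\xi_a}=\half(n_a^2+\p n_a),\qquad
\no{\p\xi_a\eta_a}=\half(n_a^2-\p n_a).
\]

\subsection{The bosonic ghosts}

For $s=\pm1$ and a single fermionic pair $\eta,\xi$,
\begin{align*}
(e^{-s\psi}\p\xi)(z)\,(\eta e^{s\psi})(w)
&=\epsilon\Big(-\frac1{\epsilon^2}+\no{\p\xi(z)\eta(w)}\Big)\no{e^{s\psi(w)-s\psi(z)}}\\
&=-\frac1\epsilon+sp+\epsilon\Big(-\half p^2+\tfrac s2\p p-\eta\p\xi\Big)+O(\epsilon^2).
\end{align*}
Each of the two fields has a regular OPE with itself, since the zero from the fermions cancels the pole from the exponentials.

For $s=1$ we read off $\no{\beta\gamma}$ and $\no{\p\beta\,\gamma}$ for the fields (\ref{FMS}). Then $-\beta\p\gamma=\no{\p\beta\,\gamma}-\p p$ gives (\ref{bg}).

For $s=-1$ we set $\beta=\eta e^{-\psi}$ and $\gamma=-e^{\psi}\p\xi$. Then $\gamma(z)\beta(w)\sim1/\epsilon$, and again $-\beta\p\gamma=-\eta\p\xi-\half p^2-\half\p p$. This is the form (\ref{FMS2}).

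\subsection{The $OSp(2|2)_{-2}$ currents}

Put $E_{ab}=\no{\eta_a\xi_b}$. Wick's theorem gives
\begin{gather*}
E_{ab}(z)E_{cd}(w)\sim\frac{\delta_{ad}\delta_{bc}}{\epsilon^2}
+\frac{\delta_{bc}E_{ad}-\delta_{ad}E_{cb}}{\epsilon},\\
E_{ab}(z)\eta_c(w)\sim\frac{\delta_{bc}\eta_a}{\epsilon},\qquad
E_{ab}(z)\xi_c(w)\sim-\frac{\delta_{ac}\xi_b}{\epsilon},\\
\sigma(z)\sigma(w)\sim\frac1{\epsilon^2},\quad
\sigma(z)E_{ab}(w)\sim\frac{\delta_{ab}}{\epsilon^2},\quad
\sigma(z)\eta_a(w)\sim\frac{\eta_a}{\epsilon},\quad
\sigma(z)\xi_a(w)\sim-\frac{\xi_a}{\epsilon}.
\end{gather*}
The $BB$ and $B\eta$ expansions in (\ref{ope}) follow at once. We also see that $B_{ab}$ commutes with $\sigma$.

Since $\p\xi_a=-(n_a)_{-1}\xi_a$, we have $S_a=-\sigma_{-1}\xi_a$. So $S_c$ transforms under $B_{ab}$ exactly as $\xi_c$ does, which gives the $BS$ expansion. From $[\sigma_m,\eta_{a,n}]=\eta_{a,m+n}$ we get
\begin{equation}\label{etaS}
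\eta_{a,n}S_b=-\sigma_{-1}\eta_{a,n}\xi_b+\eta_{a,n-1}\xi_b .
\end{equation}
This vanishes for $n\ge2$, equals $\delta_{ab}$ for $n=1$, and equals $B_{ab}$ for $n=0$.

The product $S_1(z)S_1(w)$ is regular because $n_2+p$ is null, and the same holds for $S_2$. In $S_1(z)S_2(w)$ the double poles add up to
\[
\frac{(\xi_1(z)-\xi_1(w))(\xi_2(z)-\xi_2(w))}{\epsilon^2},
\]
which is regular. The two simple poles containing $p$ have residues $\pm p\,\xi_1\xi_2$ and cancel. The residues of the other simple poles contain $\xi_1^2$ or $\xi_2^2$ and vanish. This proves (\ref{ope}).

\subsection{The Sugawara tensor}

We have $H=n_1-n_2$ and $J=2\sigma-n$, where $n=n_1+n_2$. The constant term of
\[
B_{12}(z)B_{21}(w)=\Big(\frac1\epsilon+n_1+\epsilon\,\p\eta_1\xi_1+\dots\Big)
\Big(\frac1\epsilon-n_2+\epsilon\,\p\xi_2\eta_2+\dots\Big)
\]
gives $\no{B_{12}B_{21}}=\half(H^2+\p H)$. Likewise $\no{B_{21}B_{12}}=\half(H^2-\p H)$. Equation (\ref{etaS}) for the mode $\eta_{a,-1}$, together with the $\eta S$ anticommutator, gives
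\[
\no{\eta_aS_a}=-\sigma n_a+\half(n_a^2+\p n_a),\qquad
\no{S_a\eta_a}=-\no{\eta_aS_a}+\p n_a-\p\sigma
\]
with no sum on $a$. The bracket in (\ref{sug}) is therefore
\[
\tfrac32H^2-\half(2\sigma-n)^2+2\sigma n-n_1^2-n_2^2-2\p\sigma
=2(n_1^2+n_2^2-p^2)-2\p\sigma ,
\]
where we used $\sigma=n+p$ and $H^2+n^2=2(n_1^2+n_2^2)$. By (\ref{T}) this equals $4T$.

\end{document}
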